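# Non-empty pairwise cross-intersecting families: the maximum weighted sum for all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximum of $\sum_j d_j|\mathcal A_j|$ over non-empty pairwise cross-intersecting families $\mathcal A_j\subseteq\binom{[n]}{k_j}$, for all $n$, all $k_1\ge\dots\ge k_t$ and all positive weights. We also describe all extremal systems. The maximum was known for $n\ge k_1+k_2$ and, with unit weights, for $n\ge k_1+k_3$. We further solve the non-uniform weighted problem for all parameters, and prove an extension to cross-$s$-intersecting families.

## 1. Introduction

Two families are *cross-intersecting* if every member of one meets every member of the other. Fix $t\ge2$, integers $k_1\ge\dots\ge k_t\ge1$ and weights $d_1,\dots,d_t>0$. A *system* is a tuple $\mathcal A=(\mathcal A_1,\dots,\mathcal A_t)$ of non-empty pairwise cross-intersecting families $\mathcal A_j\subseteq\binom{[n]}{k_j}$. Its weight is $W(\mathcal A)=\sum_j d_j|\mathcal A_j|$. Let $M$ be the maximum weight of a system.

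If $n<k_1+k_t$, then $\mathcal A_1$ is unconstrained, so it can be taken to be $\binom{[n]}{k_1}$ and removed from the problem. We therefore assume, without loss of generality, that
$$n\ge k_1+k_t .$$

### Previous results

* For unit weights, Hilton and Milner [7] and Frankl and Tokushige [4] treated $t=2$. Shi, Frankl and Qian [14] treated $k_1=\dots=k_t$.
* For $n\ge k_1+k_2$, the unit-weight problem was solved by Huang, Peng and Wang (see [9, Theorem 1.4]) and by Zhang and Feng [17]. Huang and Peng [8] solved it for arbitrary weights. They also obtained a conditional bound for some smaller $n$.
* The range $n<k_1+k_2$ is called *mixed*, because some pairs of families are cross-intersecting automatically. The best result we know is due to Huang and Peng [9]. It covers unit weights and $k_1+k_3\le n<k_1+k_2$, where there is exactly one such pair. They identify $n\ge k_1+k_t$ as the natural range and announce further work on it. We know of no solution in that range, even for unit weights.

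### New results

For $1\le m\le n$, define three families of $k$-subsets of $[n]$:
$$\mathcal K_m(k)=\{A:[m]\subseteq A\},\quad \mathcal S(k)=\{A:1\in A\},\quad \mathcal H_m(k)=\{A:A\cap[m]\ne\emptyset\}.$$
We call $\mathcal S(k)$ the *star* with centre 1. We have $\mathcal K_m(k)\subseteq\mathcal S(k)\subseteq\mathcal H_m(k)$, and the three sizes are
$$c_m(k)=\binom{n-m}{k-m},\qquad \sigma(k)=\binom{n-1}{k-1},\qquad h_m(k)=\binom nk-\binom{n-m}k .$$

Call distinct $i,j\in[t]$ *adjacent* if $k_i+k_j\le n$. Only adjacent pairs impose a constraint, and $t$ is adjacent to every other index. For $i\in[t]$, let $N_i$ be the set of neighbours of $i$, and put
$$m_i=\min_{j\ne i}k_j,\qquad U_i=\{j\notin N_i:k_j\ge k_i\},\qquad Z_i=[t]\setminus(N_i\cup U_i).$$
Note that $i\in U_i$. Define $\mathcal C^0=(\mathcal S(k_1),\dots,\mathcal S(k_t))$, and for $i\in[t]$ define $\mathcal C^i$ by
$$\mathcal C^i_j=\begin{cases}\mathcal H_{m_i}(k_j)&j\in U_i,\\ \mathcal S(k_j)&j\in Z_i,\\ \mathcal K_{m_i}(k_j)&j\in N_i.\end{cases}$$
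Every neighbour of a member of $U_i$ lies in $N_i$, and $k_j\ge m_i$ for $j\in N_i$. Hence each $\mathcal C^i$ is a system. Put $\lambda_i=W(\mathcal C^i)$. Thus $\lambda_0=\sum_jd_j\sigma(k_j)$, and for $i\ge1$,
$$\lambda_i=\sum_{j\in U_i}d_jh_{m_i}(k_j)+\sum_{j\in Z_i}d_j\sigma(k_j)+\sum_{j\in N_i}d_jc_{m_i}(k_j).$$

**Theorem 1.** *We have $M=\max\{\lambda_0,\lambda_1,\dots,\lambda_t\}$. Moreover, the size vector $(|\mathcal A_1|,\dots,|\mathcal A_t|)$ of any system is coordinatewise at most a convex combination of the size vectors of $\mathcal C^0,\dots,\mathcal C^t$.*

So one of these $t+1$ systems also maximizes any given convex, coordinatewise non-decreasing function of the sizes. (Xiang and Zhang [16] study a different class of non-linear functions for equal uniformities.) For monotone weights the list can be shortened.

**Corollary 2.** *Suppose $d_1\ge\dots\ge d_t$. Let $q$ be the largest index with $k_{q-1}+k_q>n$, or $q=1$ if there is none. Then $M=\max\{\lambda_0,\dots,\lambda_q\}$.*

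The bound of [17] is the case $q=1$ with unit weights. The bound of [9] falls within the case $q=2$.

In [8, 9, 17] the maximum is always attained by stars, or by families of types $\mathcal H$ and $\mathcal K$ only. In general all three types are needed together. For example, take $n=9$, $(k_j)=(6,4,4,4,2)$ and unit weights. Then
$$(\lambda_0,\dots,\lambda_5)=(232,246,211,211,211,39).$$
The optimum consists of all 6-sets meeting $\{1,2\}$, three stars, and $\{\{1,2\}\}$.

We next describe all extremal systems. For $\mathcal B\subseteq\binom{[n]}k$, put
$$\mathcal B^*=\Big\{A\in\tbinom{[n]}{n-k}:[n]\setminus A\notin\mathcal B\Big\}.$$
This is the largest $(n-k)$-uniform family that is cross-intersecting with $\mathcal B$. It satisfies $\mathcal B^{**}=\mathcal B$ and $|\mathcal B|+|\mathcal B^*|=\binom nk$.

A *class* is a non-empty set of the form $Q=\{j:k_j\in\{k,n-k\}\}$. The classes partition $[t]$. Write $d(X)=\sum_{j\in X}d_j$. Call two systems $\mathcal A,\mathcal C$ *equivalent* if every class $Q$ satisfies one of the following.

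* **(a)** $\mathcal A_j=\mathcal C_j$ for all $j\in Q$.
* **(b)** $Q=X\sqcup Y$ with $d(X)=d(Y)$, and $\mathcal A_y=\mathcal A_x^*$ and $\mathcal C_y=\mathcal C_x^*$ for all $x\in X$, $y\in Y$.
* **(c)** $k=n/2$, $|Q|\ge3$, and $\mathcal A_y=\mathcal A_x^*$ and $\mathcal C_y=\mathcal C_x^*$ for all $x,y\in Q$, including $x=y$.

**Theorem 3.** *A system has weight $M$ if and only if, after a permutation of $[n]$, it is equivalent to some $\mathcal C^i$ with $\lambda_i=M$. In particular, if $k_i+k_j\ne n$ for all $i\ne j$, then the optimal $\mathcal C^i$ are the only extremal systems, up to a permutation of $[n]$.*

The method also handles non-uniform families. With unit weights, these were treated by Borg and Feghali [2] for two families of sets of bounded size, and by Jia, Xiang, Xiao and Zhang [10] for $n\ge k_1+k_2$. Let $\mathcal D_m(a,b)$ consist of all $A\subseteq[n]$ such that
$$[m]\subseteq A,\quad\text{or}\quad(1\in A\text{ and }|A|>n-b),\quad\text{or}\quad(A\cap[m]\ne\emptyset\text{ and }|A|\ge a).$$

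**Theorem 4.** *Let $n$ be arbitrary. Let $R_1,\dots,R_t\subseteq[n]$ be non-empty, with maxima $k_1\ge\dots\ge k_t$, and let $w_j:R_j\to[0,\infty)$. Consider non-empty pairwise cross-intersecting families $\mathcal F_j\subseteq\{A\subseteq[n]:|A|\in R_j\}$. The maximum of $\sum_j\sum_{A\in\mathcal F_j}w_j(|A|)$ is attained by a tuple*
$$\mathcal F_i=\{A\in\mathcal D_m(a,b):|A|\in R_i\},\qquad \mathcal F_j=\{A\in\mathcal D_m(b,a):|A|\in R_j\}\quad(j\ne i),$$
*where $i\in[t]$, $m\in\{k_{t-1},k_t\}$, $1\le a\le b\le n+1$ and $a+b>n$. All such tuples are pairwise cross-intersecting, so the maximum is the largest weight among those with no empty family.*

Finally, two families are *cross-$s$-intersecting* if members of different families always share at least $s$ elements. In this setting we assume $k_t\ge s$ and $n\ge k_1+k_t-s+1$, and we call $i\ne j$ adjacent if $k_i+k_j\le n+s-1$. We redefine
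$$\mathcal S(k)=\{A:[s]\subseteq A\},\qquad \mathcal H_m(k)=\{A:|A\cap[m]|\ge s\},$$
and obtain $\sigma$, $h_m$, $\mathcal C^i$ and $\lambda_i$ from these as before.

**Theorem 5.** *Suppose that $t=2$, or that*
$$n\ge(k_i-s+1)+s(k_j-s+1)\quad\text{for all adjacent } i<j.\tag{1}$$
*Then the maximum weight of non-empty pairwise cross-$s$-intersecting families $\mathcal A_j\subseteq\binom{[n]}{k_j}$ is $\max\{\lambda_0,\dots,\lambda_t\}$.*

For $s=1$, condition (1) always holds. When all $k_j$ equal $k$, it reads $n\ge(s+1)(k-s+1)$, and this cannot be lowered. Indeed, for smaller $n>2k-s$, the $s$-intersecting family $\{A:|A\cap[s+2]|\ge s+1\}$ is larger than $\mathcal S(k)$. With unit weights and large $t$, taking $t$ copies of it beats every $\mathcal C^i$.

For unit weights, Wang and Zhang [15] treated $t=2$, and Li and Zhang [11] treated equal uniformities, including smaller $n$. We do not settle the case $s\ge2$, $t\ge3$ when (1) fails.

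**Method.** We rescale the sizes so that each cross-intersection condition implies a linear inequality $p_i+p_j\le0$. We then round all families using one random threshold, as in the familiar proof that the vertex cover relaxation is half-integral. Lemma 6 is related to the LYM property of the sets meeting a fixed set (Griggs [6]) and to the bipartite graph estimate in [17]. Section 5 uses a randomized form of the generating set method of Ahlswede and Khachatrian [1].

## 2. The maximum

Until Section 5 we have $s=1$. Write $P_k(x)=x(x-1)\cdots(x-k+1)/k!$. We use Lovász's form of the Kruskal–Katona theorem.

**Theorem (Lovász [12]).** *Let $1\le a\le e$, and let a family consist of $P_e(x)$ sets of size $e$, where $x\ge e$ is real. Then at least $P_a(x)$ sets of size $a$ are contained in a member of the family.*

Fix $2\le m\le n$. For $1\le k\le n-1$, put $g(k)=\binom{n-1}k-\binom{n-m}k>0$. Then
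$$h_m(k)-\sigma(k)=g(k),\qquad \sigma(k)-c_m(k)=g(n-k).\tag{2}$$
Define the increasing bijection $\mu_k:\mathbb R\to\mathbb R$ by
$$\mu_k(p)=\begin{cases}\sigma(k)+p\,(h_m(k)-\sigma(k))&p\ge0,\\ \sigma(k)+p\,(\sigma(k)-c_m(k))&p\le0.\end{cases}$$
The *position* of a $k$-uniform family $\mathcal F$ is $\mu_k^{-1}(|\mathcal F|)$. Thus $\mathcal K_m(k)$, $\mathcal S(k)$ and $\mathcal H_m(k)$ have positions $-1$, $0$ and $1$.

**Lemma 6.** *Let $a,b\ge1$ and $a+b\le n$. Let $\mathcal F\subseteq\binom{[n]}a$ and $\mathcal G\subseteq\binom{[n]}b$ be cross-intersecting.*

1. *If $|\mathcal F|\ge\sigma(a)$, then $|\mathcal G|\le\sigma(b)$.*
2. *If $\mathcal F$ has position $u\in[0,1]$, then $\mathcal G$ has position at most $-u$. The inequality is strict if $a+b<n$ and $0<u<1$.*

*Proof.* Put $e=n-b$, so that $a\le e\le n-1$. Define a continuous function $\varphi$ on $[0,\infty)$ by
$$\varphi=0\ \text{ on }[0,P_a(e-1)],\qquad \varphi(P_a(x))=P_e(x)\ \text{ for }x\ge e-1.$$
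Then $\varphi\big(\binom Na\big)=\binom Ne$ for every integer $N\ge0$.

If $e=a$, then $\varphi$ is the identity. If $e>a$, write $P_e=P_aR$, where $R(x)=\frac{a!}{e!}\prod_{j=a}^{e-1}(x-j)$. For $x>e-1$,
$$\varphi'(P_a(x))=\frac{P_e'(x)}{P_a'(x)}=R(x)+R'(x)\Big(\sum_{j=0}^{a-1}\frac1{x-j}\Big)^{-1},$$
which is positive and strictly increasing in $x$. So $\varphi$ is always non-decreasing and convex. If $e>a$, it is strictly convex on $[P_a(e-1),\infty)$.

No member of $\mathcal F$ lies inside the complement of a member of $\mathcal G$. Applying Lovász's theorem to these complements gives
$$|\mathcal G|\le\varphi\Big(\binom na-|\mathcal F|\Big).\tag{3}$$
This also holds when $\mathcal G$ is empty. Part 1 follows, since $\varphi\big(\binom{n-1}a\big)=\binom{n-1}e=\sigma(b)$.

In part 2 we have $\binom na-|\mathcal F|=(1-u)\binom{n-1}a+u\binom{n-m}a$. By (3) and convexity,
$$|\mathcal G|\le(1-u)\binom{n-1}e+u\binom{n-m}e=(1-u)\sigma(b)+u\,c_m(b)=\mu_b(-u).$$
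If $e>a$, then $\varphi$ is not affine on $\big[\binom{n-m}a,\binom{n-1}a\big]$, because $n-1>e-1$. The inequality is then strict for $0<u<1$. ∎

Let $I\subseteq[t]$ be non-empty and independent, meaning that no two of its members are adjacent. Either $t\notin I$ or $I=\{t\}$. Put
$$\ell=\begin{cases}t&t\notin I,\\ t-1&I=\{t\},\end{cases}\qquad m=k_\ell.\tag{4}$$
Every $i\in I$ is adjacent to $\ell$ and has $m_i=m$. Suppose $m\ge2$, and define $\mu_k$ using this $m$.

Call $p\in[-1,1]^t$ *feasible* if $p_j\le0$ for all $j\notin I$, and $p_i+p_j\le0$ for all adjacent $i,j$. Put $W(p)=\sum_jd_j\mu_{k_j}(p_j)$. For $\xi\in(0,1)$, define the tuple $\mathcal B^\xi$ by
$$\mathcal B^\xi_j=\begin{cases}\mathcal H_m(k_j)&p_j>\xi,\\ \mathcal K_m(k_j)&p_j<-\xi,\\ \mathcal S(k_j)&\text{otherwise.}\end{cases}\tag{5}$$
Inclusions between tuples are meant coordinatewise.

**Lemma 7.** *Let $p$ be feasible and let $\xi$ be uniform on $(0,1)$. Then $\mathbb E|\mathcal B_j^\xi|=\mu_{k_j}(p_j)$. If no $p_i$ exceeds $\xi$, then $\mathcal B^\xi\subseteq\mathcal C^0$. Otherwise $\mathcal B^\xi\subseteq\mathcal C^i$ for some $i\in I$. In particular, $W(p)\le\max_i\lambda_i$.*

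*Proof.* The first two statements are immediate from (5). Suppose $J=\{j:p_j>\xi\}$ is non-empty, and choose $i\in J$ with $k_i$ least. Since $J\subseteq I$, we have $m_i=m$ and $J\subseteq U_i$. Every $j\in N_i$ has $p_j\le-p_i<-\xi$, so $\mathcal B_j^\xi=\mathcal K_m(k_j)$. Every $j\in Z_i$ lies outside $J$, so $\mathcal B^\xi_j\subseteq\mathcal S(k_j)$. Hence $\mathcal B^\xi\subseteq\mathcal C^i$. ∎

**Proof of Theorem 1.** Let $\mathcal A$ be a system and put $I=\{j:|\mathcal A_j|>\sigma(k_j)\}$. If $I=\emptyset$, the size vector of $\mathcal A$ is at most that of $\mathcal C^0$.

Otherwise $I$ is independent by Lemma 6(1). Take $\ell$ and $m$ from (4). The family $\mathcal A_\ell$ contains an $m$-set, and for $i\in I$ every member of $\mathcal A_i$ meets that set. Hence
$$\sigma(k_i)<|\mathcal A_i|\le h_m(k_i)\qquad(i\in I).$$
So $m\ge2$, and all positions are at most 1.

Let $p_j$ be the larger of $-1$ and the position of $\mathcal A_j$. By Lemma 6(2), $p$ is feasible. By Lemma 7,
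$$|\mathcal A_j|\le\mu_{k_j}(p_j)=\mathbb E|\mathcal B^\xi_j|\quad\text{for all }j,$$
and each $\mathcal B^\xi$ is contained in one of $\mathcal C^0,\dots,\mathcal C^t$. This proves both assertions. ∎

**Proof of Corollary 2.** Let $i$ be least with $\lambda_i=M$, and suppose $i>q$. Then $i-1\in N_i$.

If $k_{i-1}=k_i$, then $\mathcal C^{i-1}$ arises from $\mathcal C^i$ by exchanging the families with indices $i-1$ and $i$. Since $d_{i-1}\ge d_i$, we get $\lambda_{i-1}\ge\lambda_i$, a contradiction.

So $k_{i-1}>k_i$, and $k_i\le n-k_{i-1}\le n-1-k_i$. Take $m=m_i$ in (2), with $g=0$ if $m=1$. The ratio $g(k)/\binom{n-1}k$ is the probability that a random $k$-subset of $[n]\setminus\{1\}$ meets $[m]$, so it is non-decreasing in $k$. Also $\binom{n-1}{n-k_{i-1}}\ge\binom{n-1}{k_i}$. Therefore $g(n-k_{i-1})\ge g(k_i)$. By (2), replacing both $\mathcal C^i_{i-1}$ and $\mathcal C^i_i$ by stars does not decrease the weight.

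If $U_i=\{i\}$, the new tuple is contained in $\mathcal C^0$. Otherwise let $i'=\max(U_i\setminus\{i\})$. From $k_{i'}>n-k_i\ge k_{i-1}$ we get $i'<i-1$ and $N_{i'}\subseteq N_i\setminus\{i-1\}$. Also $U_i\setminus\{i\}\subseteq U_{i'}$ and $m_{i'}=m_i=k_t$. So the new tuple is contained in $\mathcal C^{i'}$. Both cases contradict the choice of $i$. ∎

## 3. The extremal systems

We use two facts. The first is elementary. The second is an equality case of the Kruskal–Katona theorem, due to Füredi and Griggs [5] and Mörs [13].

* **(F1)** If $a+b\le n$ and a $b$-set meets every $a$-set containing $v$, then it contains $v$.
* **(F2)** If $a+b<n$, and an $a$-uniform family of size $\sigma(a)$ and a $b$-uniform family of size $\sigma(b)$ are cross-intersecting, then they are stars with the same centre.

**Proof of Theorem 3.** A class of type (b) contributes $d(X)\binom nk$ to the weight of each of the two systems. A class of type (c) contributes $\frac12d(Q)\binom n{n/2}$. So equivalent systems have equal weight, which proves sufficiency.

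Now let $W(\mathcal A)=M$. Define $I$ as in the proof of Theorem 1, and put $Z=\{j:|\mathcal A_j|=\sigma(k_j)\}$. We first choose an optimal system $\mathcal C$ to compare with $\mathcal A$.

If $I=\emptyset$, then $Z=[t]$ and $\lambda_0=M$. Put $\mathcal C=\mathcal C^0$, $\ell=t$ and $m=k_t$.

If $I\ne\emptyset$, take $\ell$, $m$ and $p$ from the proof of Theorem 1. Equality holds throughout
$$W(\mathcal A)\le W(p)=\mathbb E\,W(\mathcal B^\xi)\le M.$$
Hence $p_j$ is exactly the position of $\mathcal A_j$, and by Lemma 7, $p$ maximizes $W$ among feasible vectors. For all sufficiently small $\xi>0$, the tuple $\mathcal B^\xi$ is the same; call it $\mathcal C$. It has weight $M$. Since the weights are positive, Lemma 7 gives $\mathcal C=\mathcal C^i$ for some $i\in I$. Consequently $Z=Z_i=\{j:n-k_i<k_j<k_i\}$.

In both cases $Z$ is a union of classes. Moreover, every $j\notin Z$ with a neighbour in $Z$ has $\mathcal C_j=\mathcal K_m(k_j)$. Apply a permutation of $[n]$ to $\mathcal A$ so that $[m]\in\mathcal A_\ell$.

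Steps 1 and 2 are needed only when $I\ne\emptyset$. In that case, call an edge $jj'$ *tight* if $p_j+p_{j'}=0$. Then

$$\text{every $j$ with $p_j\notin\{0,1\}$ lies on a tight edge,}\tag{6}$$

since otherwise $p_j$ could be increased.

*Step 1: a class containing an index with $0<|p_j|<1$ has type (b).*

Put $u=|p_j|$. The component of $j$ in the graph of tight edges is $X\sqcup Y$, where $p=u$ on $X$ and $p=-u$ on $Y$. Both parts are non-empty by (6). By the strict inequality in Lemma 6(2), the uniformities at the ends of each tight edge of this component sum to $n$. So for some $k$, the uniformity is $k$ throughout $X$ and $n-k$ throughout $Y$.

Replacing $u$ by $u+\varepsilon$ on this component preserves feasibility for small $|\varepsilon|$. By (2), it changes $W(p)$ by $\varepsilon g(k)(d(X)-d(Y))$. Hence $d(X)=d(Y)$.

For $x\in X$ and $y\in Y$, (2) gives $|\mathcal A_x|+|\mathcal A_y|=\binom nk$, so $\mathcal A_y=\mathcal A_x^*$. Also $\mathcal C_y=\mathcal K_m(n-k)=\mathcal H_m(k)^*=\mathcal C_x^*$.

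It remains to show that $X\cup Y$ is a whole class. Suppose that $r\notin X\cup Y$ and $r'\in X\cup Y$ have $k_r=k_{r'}$. Then $r$ is joined to the part opposite to $r'$ by edges that are not tight, so $p_r<p_{r'}<1$. Also $p_r\ne0$, because $Z$ is a union of classes. By (6) there is a tight edge $rr''$, and $r''\notin X\cup Y$. Then $r''$ is also adjacent to $r'$, and $p_{r''}+p_{r'}=p_{r'}-p_r>0$. This contradicts feasibility.

*Step 2: if $p_j=\pm1$, then $\mathcal A_j=\mathcal C_j$.*

If $p_j=1$, then $\mathcal A_j\subseteq\mathcal H_m(k_j)$ because $[m]\in\mathcal A_\ell$, and the two sizes agree. If $p_j=-1$, then by (6) some neighbour $r$ has $p_r=1$, so $\mathcal A_r=\mathcal H_m(k_r)$. By (F1), $\mathcal A_j\subseteq\mathcal K_m(k_j)$, and again the sizes agree.

Thus every class outside $Z$ has type (a) or (b).

*Step 3: the classes inside $Z$.*

Assume $Z\ne\emptyset$. Since $Z_t=\emptyset$, we have $I\ne\{t\}$, so $\ell=t$ and $m=k_t$. If $m=1$, then $I=\emptyset$ and $\mathcal A_t=\{\{1\}\}$, which gives $\mathcal A=\mathcal C^0$. So let $m\ge2$.

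Every $j\in Z$ has a neighbour in $Z$. Otherwise, replacing the star $\mathcal C_j$ by $\mathcal H_m(k_j)$ would give a system of weight greater than $M$. Hence an index $z\in Z$ with $k_z$ least is adjacent to all of the non-empty set $Y=Z\setminus\{z\}$.

Suppose first that some edge $jj'$ inside $Z$ has $k_j+k_{j'}<n$. By (F2), $\mathcal A_j$ is a star, with centre $v$ say. By (F1) and the connectedness of $Z$, all families indexed by $Z$ are stars with centre $v$. Since $[m]\in\mathcal A_t$, we have $v\in[m]$: this is immediate if $t\in Z$, and follows from (F1) otherwise. Exchanging $v$ and 1 preserves the conclusions of Steps 1 and 2, and gives every class inside $Z$ type (a).

Otherwise, every edge $jj'$ inside $Z$ has $k_j+k_{j'}=n$. Then $Z$ is a single class. Comparing sizes gives $\mathcal A_{j'}=\mathcal A_j^*$ and $\mathcal C_{j'}=\mathcal C_j^*$ on each such edge.

If $k_z=n/2$ and $|Z|\ge3$, then $Z$ is a clique containing a triangle. In each system, all families indexed by $Z$ are then equal to one another and to their duals. This is type (c).

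In the remaining case $Y$ is independent. Modify $\mathcal C$ by placing $\mathcal H_m$ at $z$ and $\mathcal K_m$ on $Y$, or by placing $\mathcal K_m$ at $z$ and $\mathcal H_m$ on $Y$. Both modifications are systems, because $m=k_t$. By (2), they change the weight by
$$g(k_z)\,(d_z-d(Y))\qquad\text{and}\qquad g(n-k_z)\,(d(Y)-d_z)$$
respectively. Neither change is positive, so $d_z=d(Y)$. This is type (b). ∎

## 4. Non-uniform families

**Proof of Theorem 4.** We first check that the listed tuples are pairwise cross-intersecting. Take two sets from different families. Both meet $[m]$, so they intersect if one contains $[m]$. They also intersect if both contain 1. In every other case their sizes sum to more than $n$, because $a\le b$ and $a+b>n$.

Now take any admissible $\mathcal F_1,\dots,\mathcal F_t$. For $k\in R_j$, the *layer* $(j,k)$ is $\mathcal F_j\cap\binom{[n]}k$. Call $(j,k)$ and $(j',k')$ adjacent if $j\ne j'$ and $k+k'\le n$. Let $I$ be the set of layers $(j,k)$ with more than $\sigma(k)$ members. It is independent by Lemma 6(1). If $I=\emptyset$, the tuple of stars is at least as heavy, and it is the listed tuple with $a=b=n+1$.

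Otherwise choose $(i_0,a_0)\in I$ with $a_0$ least. Put $m=\min_{j\ne i_0}k_j\in\{k_{t-1},k_t\}$, and choose $\ell\ne i_0$ with $k_\ell=m$. Every layer $(j,k)\in I$ has at most $h_m(k)$ members:

* If $j\ne\ell$, this holds because $\mathcal F_\ell$ contains a set with at most $m$ elements.
* If $j=\ell$, then $a_0\le k\le m$, and $k+a_0>n$ by independence. So $k+m>n$ and $h_m(k)=\binom nk$.

In particular $m\ge2$. Assign to each layer the number $p$ that is the larger of $-1$ and its position. Layers with $k=n$ have no neighbours, and we assign them $p=0$. By Lemma 6(2), the numbers of adjacent layers have sum at most 0.

Round all layers by rule (5). The expected size of each rounded layer is at least its original size. So we may fix $\xi$ for which the total weight does not decrease. Let $J\subseteq I$ be the set of layers with $p>\xi$. If $J=\emptyset$, the rounded tuple lies inside the tuple of stars.

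Otherwise choose $(i,a)\in J$ with $a$ least. Let $b$ be the least $k$ such that $(j,k)\in J$ for some $j\ne i$, with $b=n+1$ if there is none. Then $a\le b$, and $a+b>n$ by independence. Every neighbour of $J$ is rounded to $\mathcal K_m$. This includes all layers $(i,k)$ with $k\le n-b$, and all layers $(j,k)$ with $j\ne i$ and $k\le n-a$. So the rounded tuple lies inside the listed tuple with parameters $i,m,a,b$.

That listed tuple has no empty family. For $j\ne i_0$, its $j$-th family contains $\mathcal K_m(k_j)\ne\emptyset$. If $i_0=i$, its $i_0$-th family contains $\mathcal H_m(a)$. If $i_0\ne i$, then $a_0>n-a$ by independence, so its $i_0$-th family contains $\mathcal S(a_0)$. ∎

## 5. Cross-$s$-intersecting families

We use the notation and hypotheses of Theorem 5. For $s\le m\le n$ and $V\subseteq[t]$, an *$m$-configuration on $V$* consists of families $\mathcal G_j\subseteq2^{[m]}$, for $j\in V$, with the following properties.

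1. Each $\mathcal G_j$ is closed under taking supersets in $[m]$, and all its members have at least $s$ elements.
2. Each $\mathcal G_j$ has a member with at most $k_j$ elements.
3. $\mathcal G_i$ and $\mathcal G_j$ are cross-$s$-intersecting whenever $i,j\in V$ are adjacent.

Its *value* is
$$\sum_{j\in V}d_j\sum_{E\in\mathcal G_j}\binom{n-m}{k_j-|E|}.$$
The inner sum counts the $k_j$-sets $A$ with $A\cap[m]\in\mathcal G_j$. For an integer $z$ with $|z|\le n-s$, put $f_j(z)=h_{s+z}(k_j)$ if $z\ge0$, and $f_j(z)=c_{s-z}(k_j)$ if $z\le0$.

**Lemma 8.** *For every $m$-configuration on $V$ there are integers $z_j$, $j\in V$, such that the value is at most $\sum_{j\in V}d_jf_j(z_j)$ and*
$$|z_j|\le m-s,\qquad z_j\ge s-k_j,\qquad z_i+z_j\le0\ \text{ for adjacent }i,j.$$

*Proof.* We use induction on $m$. If $m=s$, then every $\mathcal G_j$ equals $\{[s]\}$, and we take $z_j=0$.

Let $m>s$. Simultaneous shifting preserves properties 1–3 and the number of sets of each size (see [3]). So we may assume that every $\mathcal G_j$ is *shifted*: replacing an element of a member by a smaller element outside that member gives another member.

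*Removing the finished indices.* Let $P$ be the set of $i\in V$ such that $\mathcal G_i$ contains an $s$-set containing $m$. Let $N$ be the set of neighbours of $P$ in $V$. For $i\in P$, shiftedness shows that the $s$-sets in $\mathcal G_i$ cover $[m]$. Hence every $j\in N$ has $\mathcal G_j=\{[m]\}$, and so $m\le k_j$ and $j\notin P$.

Put $z_i=m-s$ on $P$ and $z_j=s-m$ on $N$. Each $j\in P\cup N$ contributes at most $d_jf_j(z_j)$ to the value. Let $V'=V\setminus(P\cup N)$. It suffices to find an $(m-1)$-configuration on $V'$ whose value is at least the present contribution of $V'$. Indeed, the labels given by induction are compatible with those on $N$, and no edge joins $V'$ to $P$.

*Eliminating the element $m$.* For $j\in V'$, put
$$\partial_j=\{E\in\mathcal G_j:m\in E,\ E\setminus\{m\}\notin\mathcal G_j\}.$$
All members of $\partial_j$ have more than $s$ elements. We will *select* some of them, and always select $[m]$ if it lies in $\partial_j$. Let $\mathcal G_j'$ be the upward closure in $2^{[m-1]}$ of
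$$\{E\in\mathcal G_j:m\notin E\}\ \cup\ \{E\setminus\{m\}:E\in\partial_j\text{ is selected}\}.$$
Property 1 holds. Property 2 holds because $[k_j]\in\mathcal G_j'$ if $k_j<m$, and $[m-1]\in\mathcal G_j'$ otherwise.

If property 3 fails for adjacent $i,j$, then there are selected sets $E\in\partial_i$ and $F\in\partial_j$ with $|E\cap F|=s$. If some $y\in[m]$ lay outside $E\cup F$, then $(E\setminus\{m\})\cup\{y\}\in\mathcal G_i$ would meet $F$ in only $s-1$ elements. So
$$E\cup F=[m],\qquad |E|+|F|=m+s.\tag{7}$$
In particular $|E|,|F|<m$. We must avoid selecting both sets of such a pair.

By Pascal's rule, the sets of $\mathcal G_j$ avoiding $m$ contribute as much to the new value as all of $\mathcal G_j\setminus\partial_j$ contributed to the old one. Apart from the factor $d_j$, a set $E\in\partial_j$ of size $e$ contributed $\binom{n-m}{k_j-e}$. If selected, it now contributes $\binom{n-m+1}{k_j-e+1}$. We have
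$$\binom{n-m}{k_j-e}=\pi_j(e)\binom{n-m+1}{k_j-e+1},\qquad\text{where }\ \pi_j(e)=\frac{k_j-e+1}{n-m+1},$$
and both binomial coefficients vanish if $\pi_j(e)\notin[0,1]$. So it suffices to give a random selection that avoids the pairs (7) and selects each $E$ with probability at least $\min\{1,\pi_j(e)\}$. Some outcome then has at least the old value.

*The random selection.* Choose $\xi\in(0,1)$ and $y\in[m-1]$ uniformly and independently. Let $E\in\partial_j$ have size $e<m$, and write $\pi=\pi_j(e)$.

* If $2e<m+s$, select $E$ when $\xi<\pi$.
* If $2e>m+s$, select $E$ when $\xi>1-\pi$.
* If $2e=m+s$ and $t=2$, use the first rule for $j=1$ and the second for $j=2$.
* If $2e=m+s$ and $t\ge3$, write $m=s+2r$ and put $\theta=r/(m-1)=\Pr(y\notin E)$. Select $E$ when
$$\Big(y\notin E\ \text{ and }\ \xi<\frac\pi\theta\Big)\qquad\text{or}\qquad\Big(y\in E\ \text{ and }\ \xi>\frac{1-\pi}{1-\theta}\Big).$$

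Under each rule, the selection probability is $\pi$ truncated to $[0,1]$. For the last rule, this is seen by treating $\pi\le\theta$ and $\pi\ge\theta$ separately.

Let $i<j$ be adjacent, and let $E\in\partial_i$ and $F\in\partial_j$ satisfy (7). Put $\pi=\pi_i(|E|)$ and $\pi'=\pi_j(|F|)$. Adjacency gives
$$\pi+\pi'=\frac{k_i+k_j-m-s+2}{n-m+1}\le1.$$
So the first three rules never select both sets.

Under the last rule, $|E|=|F|=s+r$ with $r\ge1$. Put $\kappa_i=k_i-s+1$ and $\kappa_j=k_j-s+1$. Since $\frac{1-\theta}\theta=\frac{s+r-1}r\le s$, condition (1) gives
$$(n-m+1)\Big(\pi+\frac{1-\theta}\theta\,\pi'\Big)=\kappa_i+\frac{s+r-1}r\,\kappa_j-(m-1)\le n-m+1.$$
Thus
$$\frac{\pi'}\theta\le\frac{1-\pi}{1-\theta}.\tag{8}$$
As $\pi'\le\pi$, this implies $\pi'\le\theta$. So $F$ is selected only if $y\notin F$ and $\xi<\pi'/\theta$. In that event $y\in E$ by (7), and (8) shows that $E$ is not selected. ∎

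**Proof of Theorem 5.** Each $\mathcal C^i$ is admissible, as in Section 1. Conversely, let $\mathcal A$ be admissible. The upward closures of the $\mathcal A_j$ form an $n$-configuration on $[t]$ of value $W(\mathcal A)$. Take the labels $z_j$ from Lemma 8, and put $I=\{i:z_i>0\}$. If $I=\emptyset$, then $W(\mathcal A)\le\lambda_0$.

Otherwise $I$ is independent, and we take $\ell$ and $m$ from (4). For $i\in I$ we have $0<z_i\le-z_\ell\le m-s$. Also $s\le k_j\le n-1$ for all $j$. For $s\le x<n$, direct counting gives
$$h_{x+1}(a)-h_x(a)=\binom x{s-1}\binom{n-x-1}{a-s},\qquad c_x(b)-c_{x+1}(b)=\binom{n-x-1}{n-b-1}.\tag{9}$$
Taking $x=s$ shows that $c_m(k_j)<\sigma(k_j)<h_m(k_j)$. So $\mu_{k_j}$ can be defined as in Section 2, and Lemma 7 holds with the same proof. Put
$$p_j=\max\big\{-1,\ \mu_{k_j}^{-1}(f_j(z_j))\big\}.$$
Then $0<p_i\le1$ on $I$, and $p_j\le0$ off $I$.

Let $i\in I$, let $j$ be adjacent to $i$, and put $r=s+z_i\le m$. Let $\alpha_x$ and $\beta_x$ be the two differences in (9), with $a=k_i$ and $b=k_j$. Since $b\ge m$, we have $\beta_x>0$ for $s\le x<m$. Adjacency says that $a-s\le n-b-1$. Hence $\binom N{a-s}/\binom N{n-b-1}$ is non-increasing for $N\ge n-b-1$, and so $\alpha_x/\beta_x$ is non-decreasing for $s\le x<m$. Therefore
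$$p_i=\frac{\sum_{x=s}^{r-1}\alpha_x}{\sum_{x=s}^{m-1}\alpha_x}\le\frac{\sum_{x=s}^{r-1}\beta_x}{\sum_{x=s}^{m-1}\beta_x}=\frac{\sigma(b)-c_r(b)}{\sigma(b)-c_m(b)}\le-p_j.$$
The last step uses $r\le m$ and $f_j(z_j)\le c_r(b)$, which follows from $z_j\le-z_i$.

Thus $p$ is feasible, and Lemmas 8 and 7 give
$$W(\mathcal A)\le\sum_jd_jf_j(z_j)\le W(p)\le\max_i\lambda_i.\qquad∎$$
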